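\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Sb}{\mathcal{S}}
\begin{document}
\title{The no-go theorem and its converse in the multistate Landau-Zener
problem with bands of arbitrary spectral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the no-go theorem for counterintuitive transitions to every band of a
multistate Landau-Zener model, where the bands may have bounded spectra of any
type. We then prove the converse: any scattering data that obey the extended
rule are produced by exactly one Hamiltonian linear in time. For a finite number
of given diabatic levels, the couplings are in one-to-one correspondence with an
explicit set of unitary scattering matrices. The reconstruction is stable
uniformly in the number of states.
\end{abstract}
\maketitle

The multistate Landau-Zener problem is the standard model of a quantum system
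driven through many level crossings. It extends the two state problem
\cite{Landau,Zener} to the equation
\begin{equation}
i\dot\psi=H(t)\psi,\qquad H(t)=A+Bt,\qquad
B=\sum_{k=1}^r\beta_kP_k,\qquad \beta_1>\ldots>\beta_r .
\label{mlz}
\end{equation}
Here $A$ is a constant Hermitian operator, and $P_k$ are orthogonal projectors
whose sum is unity. The range of $P_k$ is called the $k$-th band. We write
$A=A_0+V$, where $A_0=\sum_kP_kAP_k$ and $V$ contains the couplings between
different bands. If the number $N$ of states is finite, $A_0$ can be taken
diagonal, and the $k$-th band consists of parallel diabatic levels
$\beta_kt+\alpha_n$. One then asks for the amplitude $S_{nm}$ of the transition
from the level $m$ at $t=-\infty$ to the level $n$ at $t=+\infty$. We also allow
infinitely many states, so that $A$ is any bounded Hermitian operator in a
separable Hilbert space $\Hs$. An example is a particle with spin on an infinite
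lattice, with bounded hopping, spin-flip and disorder terms, in a linearly
growing Zeeman field.

The whole scattering matrix is known for special families of models
\cite{demkov,integrable}. For general couplings, Brundobler and Elser
\cite{brund} conjectured a formula for the probability to stay on a level of
extremal slope, which Shytov \cite{shytov} derived by continuation to complex
time. Sinitsyn \cite{nogo} argued that for distinct levels $m,n$ of the band with
the highest slope
\begin{equation}
S_{nm}=0\quad\mbox{if}\quad\alpha_n>\alpha_m,\qquad
|S_{mm}|=e^{-\pi\Gamma_{mm}},\qquad
\Gamma\equiv\sum_k\sum_{j\ne k}\frac{P_kAP_jAP_k}{\beta_k-\beta_j}.
\label{old}
\end{equation}
The first formula is the no-go rule for counterintuitive transitions. Both were
later proved by perturbation theory to all orders \cite{vo,dobrescu}, which was
also applied to certain degenerate extremal levels \cite{vo07}. Related
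constraints hold in the presence of a $1/t$ term \cite{lzc}. The most general
result of this kind is due to Sinitsyn, Lin and Chernyak \cite{hc}. By filling
the model with free fermions they computed the corner minors of $S$, which gives
the hierarchy constraints, and they obtained a no-go relation for a band that is
next to a single extremal level. These results concern discrete levels, and they
are only necessary conditions. They do not tell which scattering matrices
actually occur. The purpose of this work is to find conditions that are necessary
and sufficient, without assumptions on the type of the spectrum.

Since a band need not have individual levels, we describe scattering by
asymptotic observables. Let $U(t)$ be the evolution operator with $U(0)=1$, and
identify each solution with its value at $t=0$. We show below that the norm limits
\begin{equation}
P_k^\pm=\lim_{t\to\pm\infty}U^\dagger(t)P_kU(t),\qquad
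E_\pm=\lim_{t\to\pm\infty}U^\dagger(t)A_0U(t)
\label{limits}
\end{equation}
exist. The operator $B_\pm=\sum_k\beta_kP^\pm_k$ commutes with $E_\pm$. These two
operators measure the slope and the energy inside the band, before $(-)$ and after
$(+)$ the sweep. More generally, by scattering data we mean any two commuting
pairs $(B_-,E_-)$ and $(B_+,E_+)$ of bounded Hermitian operators in $\Hs$ such
that the spectra of $B_\pm$ lie in $\{\beta_1,\ldots,\beta_r\}$.

For such data let $\Hs_k^\pm$ be the range of $P_k^\pm$, and let
$\Hs_k^\pm(\lambda)$ be its spectral subspace $E_\pm\le\lambda$. Transitions from
the band $k$ to the band $j$ are described by the block
$\Sb_{jk}:\Hs_k^-\to\Hs_j^+$, which is the restriction of $P_j^+$ to $\Hs_k^-$.
We introduce the corners $\Sb^{(k)}=(\Sb_{ij})_{i,j\le k}$ and their Schur
complements
\begin{equation}
D_1=\Sb_{11},\qquad
D_k=\Sb_{kk}-\sum_{i,j<k}\Sb_{ki}\left[(\Sb^{(k-1)})^{-1}\right]_{ij}\Sb_{jk}.
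\label{schur}
\end{equation}
We call the data admissible if all corners have bounded inverses and
\begin{equation}
D_k\,\Hs_k^-(\lambda)=\Hs_k^+(\lambda)\qquad
\mbox{for all $k$ and all real $\lambda$}.
\label{rule}
\end{equation}
Unless stated otherwise, $C$ denotes constants that depend only on the slopes and
on an upper bound for $\|A\|$. In particular they do not depend on $N$. Our first
two results are the following.

(I) \textit{The scattering data of every model (\ref{mlz}) are admissible, and
$\|(\Sb^{(k)})^{-1}\|\le C$.}

(II) \textit{Any admissible data belong to exactly one model (\ref{mlz}). If two
models $a$ and $b$ have the same $B_-$ and $E_-$, then}
\begin{equation}
\|A_a-A_b\|+\|B_a-B_b\|\le C\,\|B_{+,a}-B_{+,b}\| .
\label{stab}
\end{equation}

For $k=1$ the rule (\ref{rule}) says that a system that stays in the steepest band
cannot gain energy in it, which is the no-go rule in (\ref{old}). For $k=r$
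unitarity gives $D_r=(\Sb_{rr}^\dagger)^{-1}$, so in the band of the lowest slope
the system cannot lose energy. For an interior band, consider a state that enters
in the bands $1,\ldots,k$ and leaves nothing in the bands $1,\ldots,k-1$. If its
incoming component in the band $k$ has energy at most $\lambda$, then so has its
outgoing component in that band. The bound in (I) means that any state prepared
in the $k$ steepest bands remains in them with probability at least $C^{-2}$. The
lower bound that follows from the hierarchy constraints, in contrast, can decrease
exponentially with $N$ at fixed $\|A\|$.

For finite $N$ the result can be stated for the usual scattering matrix. Let $\Pi$
run over the projectors on groups of levels with the same slope and the same
$\alpha$, and put $\Gamma_0=\sum_\Pi\Pi\Gamma\Pi$. Removing the adiabatic phases,
we define
\begin{equation}
S=\Omega_+\Omega_-^\dagger,\qquad
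\Omega_\pm=\lim_{t\to\pm\infty}|t|^{i\Gamma_0}e^{i(A_0t+Bt^2/2)}U(t).
\label{smatrix}
\end{equation}
In this case we form the corners and the matrices $D_k$ from the blocks $P_jSP_k$.

(III) \textit{Fix finitely many diabatic levels, with any coincidences among their
slopes and energies. The map $V\mapsto S$ is a bijection from all Hermitian
matrices of interband couplings onto the set of unitary matrices with the following
properties: the corners are invertible; $(D_k)_{nm}=0$ whenever
$\alpha_n>\alpha_m$; and the block $\Pi D_k\Pi$ is Hermitian and positive definite
for each group $\Pi$ of each band $k$. On the range of $\Pi$ this block is}
\begin{equation}
\Pi D_k\Pi=\exp(-\pi\,\Pi\Gamma\Pi).
\label{be}
\end{equation}

For finitely many nondegenerate levels, the necessity of these conditions can also
be obtained from (\ref{old}) by the fermion method of Ref.~\onlinecite{hc}. The
new parts are their sufficiency, the treatment of arbitrary spectra, and the
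estimates uniform in $N$. Our proof follows Refs.~\onlinecite{Landau,shytov,nogo}
in using complex time, but it works mainly on horizontal lines, where Levinson's
method of asymptotic integration \cite{levinson} applies. From inverse scattering
theory we borrow the use of triangular factors to build analytic solutions
\cite{solitons} and of positivity to solve a Riemann-Hilbert problem \cite{zhou}.
For finite $N$ and distinct slopes, uniqueness is closely related to the classical
fact that Stokes data determine an equation \cite{jmu}. A global bijection between
Hermitian coefficients and Stokes data was found by Boalch \cite{boalch} for a
different equation, with a matrix of the form $B+A/t$. The Stokes phenomenon in
the model (\ref{mlz}) was studied in Refs.~\onlinecite{aoki,onepoint}.

We begin the proof of (I) by separating the bands at large $|t|$. The operator
$U(t)$ is an entire function of $t=x+iy$, and $U(\bar t)^\dagger=U(t)^{-1}$. For a
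Hermitian $O$ put $\mathcal{K}(O)=\sum_{i\ne j}P_iOP_j/(\beta_j-\beta_i)$. This
operator is anti-Hermitian, and $[B,\mathcal{K}(O)]$ is minus the interband part
of $O$. Let
\[
K=\mathcal{K}(V),\qquad L=\mathcal{K}\left([A_0,K]+\tfrac12[V,K]\right),\qquad
\Phi(t)=e^{-K/t-L/t^2}U(t).
\]
In the Hamiltonian for $\Phi$ the constant term is $A+[B,K]=A_0$, and the
coefficient of $1/t$ is $[A_0,K]+\frac12[V,K]+[B,L]=\Gamma$. Hence
\begin{equation}
i\dot\Phi=\left(Bt+A_0+\Gamma/t+R(t)\right)\Phi,\qquad
\|R(t)\|\le C|t|^{-2}\quad\mbox{for complex } |t|\ge1 .
\label{normal}
\end{equation}
On the real axis $\Phi$ is unitary. Both $P_k$ and $A_0+\Gamma/t$ commute with
$Bt+A_0+\Gamma/t$, so the derivatives of $\Phi^\dagger P_k\Phi$ and
$\Phi^\dagger(A_0+\Gamma/t)\Phi$ are $O(t^{-2})$. Since $\|\Phi-U\|=O(1/|t|)$
there, the limits (\ref{limits}) exist.

Next we look for the solutions that follow one band along a whole line
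${\rm Im}\,t=y\ge1$. For $g\in\Hs$ define
\begin{equation}
f_k(t,g)=e^{i\beta_kt^2/2}U(t)g,
\label{f}
\end{equation}
and let $G_k(y)$ be the space of those $g$ for which $f_k$ is bounded on the line.
Note that $|e^{i\beta_kt^2/2}|=e^{-\beta_kxy}$. Let $W(x,s)$ be the propagator of
(\ref{normal}) from $s+iy$ to $x+iy$ with $R$ omitted. It preserves the bands, and
in the band $j$ its solutions satisfy
\[
\frac{d}{dx}\|w\|^2=2\beta_jy\|w\|^2-\frac{2y}{x^2+y^2}\langle w,\Gamma w\rangle .
\]
The integral of $y/(x^2+y^2)$ over the line equals $\pi$ for every $y$. Therefore,
for all real $x$ and $s$,
\begin{equation}
\|W(x,s)P_j\|\le\kappa\,e^{\beta_jy(x-s)},\qquad\kappa=e^{\pi\|\Gamma\|}.
\label{W}
\end{equation}
The operator $A_0$ has dropped out of this estimate, which is why its spectrum
will not matter.

Fix $k$, a real $x_0$ and a vector $w$ in the band $k$, and consider the equation
\begin{equation}
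\varphi(x)=W(x,x_0)w-i\sum_{j=1}^r\int_{c_j}^xW(x,s)P_jR(s+iy)\varphi(s)\,ds,
\label{int}
\end{equation}
where $c_j=+\infty$ for $j<k$, $c_k=x_0$, and $c_j=-\infty$ for $j>k$. We use the
norm $\|\varphi\|_*=\sup_xe^{-\beta_ky(x-x_0)}\|\varphi(x)\|$ on continuous
functions. In each integral $(\beta_j-\beta_k)(x-s)\le0$, so by (\ref{W}) the
integral operator has norm at most $\eta=r\kappa\int\|R(s+iy)\|ds\le C/y$. Choose
$\rho\ge1$, depending on the same quantities as $C$, so that $\eta\le1/(4r\kappa)$
for $y\ge\rho$. Then (\ref{int}) has a unique solution of finite norm. It solves
(\ref{normal}) on the line, and
\begin{equation}
P_k\varphi(x_0)=w,\qquad\|\varphi\|_*\le2\kappa\|w\|,\qquad
\|\varphi(x_0)-w\|\le\|w\|/(2r).
\label{est}
\end{equation}
Conversely, any solution of (\ref{normal}) with finite norm satisfies (\ref{int})
with $w=P_k\varphi(x_0)$. This follows by variation of constants, because for
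$j\ne k$ the boundary term $W(x,s)P_j\varphi(s)$ vanishes as $s\to c_j$. Thus the
solutions of (\ref{int}) are exactly the functions $\Phi(x+iy)g$ with
$g\in G_k(y)$.

Take now one vector $w_k$ in each band, and let $\varphi_k$ be the corresponding
solutions. By (\ref{est}) the map $\sum_kw_k\mapsto\sum_k\varphi_k(x_0)$ differs
from the identity by at most $1/2$ in norm. So $\Hs$ is the direct sum, in general
not orthogonal, of the spaces $G_k(y)$. Let $p\asymp q$ stand for
$C^{-1}q\le p\le Cq$. Since $x_0$ is arbitrary, (\ref{est}) also gives
\begin{equation}
\Big\|U(t)\sum_kg_k\Big\|\asymp\sum_k\|U(t)g_k\|,\qquad
\|f_k(t,g_k)\|\asymp\|f_k(t',g_k)\|
\label{line}
\end{equation}
for $g_k\in G_k(y)$ and any $t,t'$ with ${\rm Im}\,t={\rm Im}\,t'=y\ge\rho$.

The spaces $G_k(y)$ do not depend on $y$. Indeed, $f_k$ has constant norm on the
real axis, and integration of (\ref{mlz}) in the vertical direction shows that it
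grows at most exponentially with $|x|$ in any horizontal strip. If $g\in G_k(y)$,
the Phragm\'en-Lindel\"of theorem shows that $f_k$ is bounded for
$0\le{\rm Im}\,t\le y$. Hence $G_k(y)\subset G_k(y')$ for $\rho\le y'\le y$. Both
families are direct decompositions of $\Hs$, so they coincide. We denote the
common space by $G_k$. It consists of all $g$ for which $f_k$ is bounded in every
strip $0\le{\rm Im}\,t\le y$.

To connect $G_k$ with the evolution in real time, take $g\in G_k$, write
$f=f_k(t,g)$, and let $\mu$ be a bound for $\|f\|$ in the strip
$0\le{\rm Im}\,t\le y+1$, where now $y\ge0$. For $j\ne k$ and
$\nu=\beta_j-\beta_k$ we have
\[
\frac{d}{dt}\left(e^{i\nu t^2/2}P_jf\right)=-ie^{i\nu t^2/2}P_jAf .
\]
We integrate this vertically from $x+iy$, up to $x+i(y+1)$ if $\nu x>0$ and down
to $x$ if $\nu x<0$. The result is
\begin{equation}
\|P_jf(x+iy)\|\le\frac{\mu\|A\|}{|\nu x|}+
\begin{cases}\mu e^{-|\nu x|},&\nu x>0,\\ \mu e^{-|\nu x|y},&\nu x<0.\end{cases}
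\label{vert}
\end{equation}
At $y=0$ the first case gives
\begin{equation}
P_j^+g=0\quad(j<k),\qquad P_j^-g=0\quad(j>k).
\label{tri}
\end{equation}
For $y>0$ all components with $j\ne k$ vanish at both ends of the line. The
remaining component satisfies
\[
P_kf(x+iy)=e^{yA_0}P_kf(x)+\int_0^ye^{(y-s)A_0}P_kA(1-P_k)f(x+is)\,ds .
\]
As $x\to\pm\infty$, the integral tends to zero by dominated convergence, and by
(\ref{limits}) the norm of the first term tends to $\|e^{yE_\pm}P_k^\pm g\|$.
Sending $t'$ in (\ref{line}) to either end of the line, we obtain the central
estimate
\begin{equation}
\|e^{yE_-}P_k^-g\|\asymp\|f_k(x+iy,g)\|\asymp\|e^{yE_+}P_k^+g\|,\qquad
g\in G_k,\quad y\ge\rho .
\label{key}
\end{equation}

In particular, $P_k^+$ and $P_k^-$ are injective on $G_k$. It follows that
\begin{equation}
G_1+\ldots+G_k=\Hs_1^-\oplus\ldots\oplus\Hs_k^-,\qquad
G_k+\ldots+G_r=\Hs_k^+\oplus\ldots\oplus\Hs_r^+ .
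\label{flags}
\end{equation}
The left sides are contained in the right sides by (\ref{tri}). For the opposite
inclusion in the first formula, write a vector of the right side as $\sum_jg_j$
with $g_j\in G_j$, and let $l$ be the largest index with $g_l\ne0$. Its projection
on $\Hs_l^-$ is $P_l^-g_l\ne0$, so $l\le k$. The second formula follows in the same
way from the smallest index. According to (\ref{flags}), $\Hs$ is the direct sum
of the first $k$ incoming bands and the last $r-k$ outgoing bands. This means that
$\Sb^{(k)}$ is a bijection, and so it has a bounded inverse.

Put $Q_k^\pm=P_1^\pm+\ldots+P_k^\pm$. Define an operator $X$ by $Xv=v$ on
$\Hs_1^-$ and by
\begin{equation}
Xv=v-(\Sb^{(k-1)})^{-1}Q_{k-1}^+v
=v-\left(Q_{k-1}^-Q_{k-1}^+Q_{k-1}^-\right)^{-1}Q_{k-1}^-Q_{k-1}^+v
\label{X}
\end{equation}
for $v\in\Hs_k^-$, $k>1$, where the last inverse is taken on the range of
$Q_{k-1}^-$. The vector $Xv$ is the only one that satisfies (\ref{tri}) and has
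$P_k^-Xv=v$. Moreover $P_k^+Xv=D_kv$, and $D_k$ is invertible because the corners
are. Thus $X$ is triangular with unit diagonal in the incoming bands, and as a map
from incoming to outgoing bands it is triangular in the opposite sense, with the
diagonal $D_k$. Consequently $X$ is invertible and the spaces $X\Hs_k^-$ satisfy
(\ref{flags}). These properties of $X$ hold for any data with invertible corners.
For the data of a model, (\ref{flags}) gives $X\Hs_k^-=G_k$, and (\ref{key})
becomes
\[
\|e^{yE_+}D_kv\|\asymp\|e^{yE_-}v\|,\qquad v\in\Hs_k^-,\quad y\ge\rho .
\]
By the spectral theorem, a vector $v$ lies in the subspace $E\le\lambda$ of a
bounded Hermitian operator $E$ if and only if $\|e^{yE}v\|=O(e^{\lambda y})$ as
$y\to+\infty$. This proves the rule (\ref{rule}).

The bound in (I), and also the proof of (II), rest on the entire function
\begin{equation}
M(t)=U(t)Xe^{i\Theta(t)},\qquad\Theta(t)=E_-t+B_-t^2/2 .
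\label{M}
\end{equation}
For $v\in\Hs_k^-$ we have $M(t)v=f_k(t,Xe^{iE_-t}v)$, so (\ref{key}) gives
$\|M(t)v\|\asymp\|v\|$ when $y\ge\rho$. The first relation in (\ref{line}) extends
this to all $v\in\Hs$. Setting $t=i\rho$ we find $\|X^{\pm1}\|\le C$. On the real
axis $\|M^{\pm1}\|=\|X^{\pm1}\|$, and the Phragm\'en-Lindel\"of theorem covers the
strip $0\le y\le\rho$. Hence
\begin{equation}
\|M(t)\|\le C,\qquad\|M(t)^{-1}\|\le C,\qquad{\rm Im}\,t\ge0 .
\label{Mb}
\end{equation}
By (\ref{flags}), $(\Sb^{(k)})^{-1}$ is a restriction of the oblique projector
$XQ_k^-X^{-1}$, so its norm is at most $C$. This completes the proof of (I).

We turn to (II) and prove (\ref{stab}) first, since it implies uniqueness. Let
$\delta=\|B_{+,a}-B_{+,b}\|$, and let $O(\delta)$ denote an operator of norm at
most $C\delta$. Each $Q_k^+$ is a fixed polynomial of $B_+$, so (\ref{X}) and the
bound in (I) give $Z\equiv X_aX_b^{-1}=1+O(\delta)$. The two models have the same
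$\Theta$. By (\ref{Mb}) the entire functions
\[
F(t)=M_aM_b^{-1}=U_aZU_b^{-1},\qquad
F^\sharp(t)=\left(F(\bar t)^\dagger\right)^{-1}=U_a(Z^\dagger)^{-1}U_b^{-1}
\]
are bounded in the upper and in the lower half-plane, respectively. On the real
axis they differ by $O(\delta)$. For ${\rm Im}\,t\ge1$ the Cauchy formula
therefore gives
\[
H_aF-FH_b=i\dot F=\frac{1}{2\pi}\int_{-\infty}^{\infty}
\frac{F(s)-F^\sharp(s)}{(s-t)^2}\,ds=O(\delta).
\]
Put $F_0=F(i)$. Then $F(2i)=F_0+O(\delta)$, and the linear function
$H_a(t)F_0-F_0H_b(t)$ is $O(\delta)$ at $t=i$ and at $t=2i$. Hence both of its
coefficients, $A_aF_0-F_0A_b$ and $B_aF_0-F_0B_b$, are $O(\delta)$. It follows that
$U_a^{-1}F_0U_b$ has a derivative $O(\delta)$ on the segment from $0$ to $i$. Its
values at the ends are $F_0$ and $Z$. Thus $F_0=1+O(\delta)$, and (\ref{stab})
follows.

To prove existence, take any admissible data and define $X$ and $\Theta$ as above.
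If a model with these data exists, then on the real axis
\begin{equation}
M^\dagger(x)M(x)=J(x),\qquad J(x)\equiv e^{-i\Theta(x)}X^\dagger Xe^{i\Theta(x)},
\label{fact}
\end{equation}
and $J$ is known from the data. We solve this equation for $M$ by the
factorization theorem for positive operator functions \cite{devinatz}. It states
that a measurable function $J$, whose values are operators in a separable Hilbert
space with $c_1\le J(x)\le c_2$ for some constants $c_1,c_2>0$, equals
$M^\dagger M$ almost everywhere. Here $M$ is the strong boundary value of a
bounded analytic function in the upper half-plane, and multiplication by $M$ has
dense range in the Hardy space $H^2$. Because $J\ge c_1$, this multiplication is
also bounded below. It is therefore invertible, so that $M^{-1}$ is bounded and
analytic as well. Our $J$ satisfies the hypotheses, since $X$ is invertible.

Define $U(t)=M(t)e^{-i\Theta(t)}X^{-1}$ for $y>0$. The functions $U^{\pm1}$ are
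locally bounded up to the real axis, and by (\ref{fact}) their boundary values are
unitary almost everywhere. For $y<0$ put $U(t)=(U(\bar t)^{-1})^\dagger$. Each
matrix element is then locally bounded and has equal boundary values from the two
sides almost everywhere. By Morera's theorem $U$ is entire, and
$U(\bar t)^\dagger=U(t)^{-1}$ everywhere. Multiplying $M$ from the left by a
constant unitary operator, we arrange that $U(0)=1$. The function
$H=i\dot UU^{-1}$ is entire and satisfies $H(\bar t)^\dagger=H(t)$. For $y>0$ it
equals
\begin{equation}
H(t)=i\dot MM^{-1}+M(E_-+B_-t)M^{-1}.
\label{H}
\end{equation}
The Cauchy estimate for $\dot M$ gives $\|H(t)\|\le c\,(1+|t|+1/|y|)$, where $c$
depends on the data. On a circle $|t|=\tau\ge1$ we have $|t^2-\tau^2|=2\tau|y|$,
so $(t^2-\tau^2)H(t)$ is $O(\tau^3)$ on the circle and hence inside it. Thus
$H(t)=O(\tau)$ for $|t|\le\tau/2$. By Liouville's theorem $H=A+Bt$ with bounded
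Hermitian $A$ and $B$. According to (\ref{H}), $B$ is the norm limit of
$M(iy)B_-M(iy)^{-1}$ as $y\to\infty$. Therefore $\prod_k(B-\beta_k)=0$, and we
have obtained a model of the form (\ref{mlz}).

It remains to check that its data, which we mark with a tilde, are the prescribed
ones. For $v\in\Hs_k^-$ the function
\begin{equation}
f_k(t,Xv)=M(t)e^{-iE_-t}v
\label{check}
\end{equation}
is bounded in every strip $0\le{\rm Im}\,t\le y$. Hence
$X\Hs_k^-\subset\tilde G_k$, with equality because both families are direct
decompositions of $\Hs$. Then (\ref{flags}) gives $\tilde P_k^\pm=P_k^\pm$, and so
$\tilde D_k=D_k$. Next, (\ref{key}) and (\ref{check}) at $t=iy$ show that
$\|e^{y\tilde E_-}v\|$ and $\|e^{yE_-}v\|$ differ by a factor bounded above and
below as $y\to\infty$. The two operators thus have the same spectral subspaces,
and $\tilde E_-=E_-$. Finally, the rule (\ref{rule}) holds for $\tilde E_+$ by (I)
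and for $E_+$ by assumption. It determines all spectral subspaces, so
$\tilde E_+=E_+$. This proves (II).

For (III) we first derive (\ref{be}), using the large semicircle of
Refs.~\onlinecite{shytov,nogo}. The bound (\ref{Mb}) supplies the justification of
that contour. Let $\Pi$ project on the levels $\beta_kt+\alpha$, and put
$Y=\Pi\Gamma(\alpha-A_0)^{-1}(P_k-\Pi)$, with the inverse taken on the range of
$P_k-\Pi$. For $0\le\arg t\le\pi$ and $|t|\ge1$ define
\[
\Psi(t)=e^{i(\alpha t+\beta_kt^2/2)}\Phi(t),\qquad
\omega(t)=t^{\,i\Pi\Gamma\Pi}\,(\Pi+Y/t)\Psi(t).
\]
Since $(\Pi+Y/t)(B-\beta_k)=0$ and $\Pi\Gamma+Y(A_0-\alpha)=\Pi\Gamma\Pi$,
Eq.~(\ref{normal}) gives
\begin{equation}
\|\dot\omega(t)g\|\le c\,|t|^{-2}\|\Psi(t)g\|,
\label{omega}
\end{equation}
where $c$ depends on the model. On the real axis $\Psi$ is unitary, so the limits
in (\ref{smatrix}) exist, with $\omega(+\infty)=\Pi\Omega_+$ and
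$\omega(-\infty)=e^{-\pi\Pi\Gamma\Pi}\Pi\Omega_-$. The operators $\Omega_\pm$ are
unitary and satisfy
\begin{equation}
\Omega_\pm B_\pm\Omega_\pm^\dagger=B,\qquad
\Omega_\pm E_\pm\Omega_\pm^\dagger=A_0 .
\label{inter}
\end{equation}
They identify $\Sb_{jk}$ with $P_jSP_k$. Now take $v\in\Hs_k^-$ with
$E_-v=\alpha v$, and $g=Xv$. Then $\Psi(t)g=e^{-K/t-L/t^2}M(t)v$ is bounded, and
the integral of (\ref{omega}) over a large semicircle tends to zero. Hence
$\omega(+\infty)g=\omega(-\infty)g$. Since $P_k^-g=v$ and $P_k^+g=D_kv$, this is
(\ref{be}). Together with (I), it shows that $S$ has all properties listed in
(III).

Conversely, let $S$ be a unitary matrix with these properties. The data
\[
B_-=B,\qquad E_-=A_0,\qquad B_+=S^\dagger BS,\qquad E_+=S^\dagger A_0S
\]
are admissible. By (II) they belong to a model $\tilde H$, with some operators
$\tilde\Omega_\pm$. By (\ref{inter}) the model
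$\tilde\Omega_-^\dagger\tilde H\tilde\Omega_-$ has the required diabatic part
$A_0+Bt$. Its scattering matrix is $S'=\tilde\Omega_-^\dagger\tilde\Omega_+$, and
(\ref{inter}) shows that $u=S'S^\dagger$ commutes with $B$ and $A_0$. Therefore
$\Pi D_k'\Pi=u\,\Pi D_k\Pi$. Both blocks are positive definite, so the uniqueness
of the polar decomposition gives $u=1$ and $S'=S$. Finally, suppose that two models
have the same $B$, $A_0$ and $S$. The unitary matrix
$z=\Omega_{-,b}^\dagger\Omega_{-,a}=\Omega_{+,b}^\dagger\Omega_{+,a}$ carries the
data of the first into those of the second, so $H_b=zH_az^\dagger$ by (II). Then
(\ref{smatrix}) gives $\Omega_{-,b}z=z\Omega_{-,a}$, while
$\Omega_{-,b}z=\Omega_{-,a}$ by the definition of $z$. Hence $z=1$ and the models
coincide. This proves (III).

As an example, take the 5-state model of Ref.~\onlinecite{nogo}. Its levels $1,2,3$
form the steepest band, with $\alpha_1<\alpha_2<\alpha_3$, and the levels $4$ and
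$5$ have successively lower slopes. By (III), a unitary $5\times5$ matrix is a
scattering matrix of this model if and only if
\begin{equation}
S_{21}=S_{31}=S_{32}=0,\qquad S_{11},S_{22},S_{33}>0,\qquad
\det(S_{nm})_{n,m\le4}>0,\qquad\det S=1 .
\label{five}
\end{equation}
Each such matrix occurs for exactly one choice of the seven complex couplings. The
values of the slopes and of the energies $\alpha_n$ do not enter (\ref{five}). In
general, any change of the diabatic levels that preserves the bands, the order of
their slopes, and the order and coincidences of the levels in each band can be
compensated exactly by a unique change of the couplings. If all slopes are
different, the scattering matrices are precisely the unitary matrices with
positive leading principal minors.

A second example shows what a sweep can do to a continuous band. Let $E$ and $E'$
be bounded Hermitian operators in separable spaces $\mathcal{L}$ and
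$\mathcal{L}'$. Let $D:\mathcal{L}\to\mathcal{L}'$ be any invertible operator with
$\|D\|\le1$ that maps each subspace $E\le\lambda$ onto the subspace
$E'\le\lambda$. The operator
\[
\mathcal{U}=\begin{pmatrix}D&-(1-DD^\dagger)^{1/2}\\
(1-D^\dagger D)^{1/2}&D^\dagger\end{pmatrix}:\quad
\mathcal{L}\oplus\mathcal{L}'\to\mathcal{L}'\oplus\mathcal{L}
\]
is unitary. The data $B_-=\beta_1\oplus\beta_2$, $E_-=E\oplus0$,
$B_+=\mathcal{U}^\dagger(\beta_1\oplus\beta_2)\mathcal{U}$ and
$E_+=\mathcal{U}^\dagger(E'\oplus0)\mathcal{U}$ are admissible, because in the
second band the rule (\ref{rule}) is trivial. So every such $D$ describes the
transitions inside the steepest band of some model with two bands.

We can now say which pairs $E,E'$ occur as the incoming and outgoing energies of a
band. They occur if and only if they have the same spectrum and the same
eigenvalues with the same multiplicities. This condition is equivalent to the
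equality of the ranks of their spectral projectors for every interval. Indeed, an
open interval contains either infinitely many points of the spectrum or only
finitely many eigenvalues, and the endpoints contribute their multiplicities. The
equality of ranks is necessary by (\ref{rule}). For sufficiency we use the
similarity theorem for nests \cite{davidson}: an order isomorphism between two
complete chains of closed subspaces of separable Hilbert spaces is implemented by
a bounded invertible operator, provided that it preserves the dimensions of all
differences of subspaces. We apply it to the chain of subspaces $E\le\lambda$ and
$E<\lambda$ and to the same chain for $E'$. After rescaling, it gives the required
$D$. In particular, a band can enter with a purely absolutely continuous spectrum
and leave with a purely singular continuous one. Unitary operators with the
property (\ref{inter}) then do not exist, which is the reason for stating (I) and
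(II) in terms of observables.

The boundedness of $A$ cannot simply be omitted. Consider two-component wave
functions of a real coordinate $q$, with $A_0=-i\partial_q$,
$B={\rm diag}(\beta,0)$, $\beta>0$, and $V_{12}=\chi(q)e^{-i\beta q^2/2}$. Let
$\chi$ be real, smooth and compactly supported, with $\int\chi\,dq=\pi/2$. Along
each characteristic $q=q_0+t$ this is a two state problem. At $q_0=0$ the coupling
is a resonant pulse that transfers the population completely. By continuity, wave
packets concentrated near $q_0=0$ stay in the first band with arbitrarily small
probability, so $\Sb_{11}$ has no bounded inverse.

In conclusion, counterintuitive transitions are forbidden, in the sense of
(\ref{rule}), in every band of a bounded Landau-Zener model with finitely many
slopes, whatever the type of its spectrum. Together with the invertibility of the
corners, this rule describes all scattering data that a linear sweep can produce,
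and the data determine the Hamiltonian. For a finite set of levels, any relation
among the scattering amplitudes alone that holds for all couplings is therefore a
consequence of the conditions in (III).

\end{document}
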